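\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.3em,itemsep=3pt,topsep=5pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Scond}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\diag}{diag}

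\title[Cohn's singular eigenvalue problem]{A negative solution of Cohn's singular eigenvalue problem for division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cohn asked whether every square matrix $A$ over a division ring has a
singular eigenvalue in some larger division ring, that is, an element
$\lambda$ for which $A-\lambda I$ is not invertible. We show that the
answer is no. The counterexample is a $4\times4$ matrix over a rational
quaternion algebra. For a quaternion division algebra $K$ over any
global field $k$, we determine the sizes for which the answer is yes:
every $n\times n$ matrix over $K$ has a singular eigenvalue in some
division $k$-algebra containing $K$ if and only if $n$ is odd, $n=2$,
or $K$ is ramified at a real place.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

A square matrix over a commutative field has an eigenvalue in some
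field extension. Over a division ring the notion of eigenvalue splits
in two. The equation $Av=v\lambda$ is a question about similarity of
matrices and can always be solved in an extension. The equation
$Av=\lambda v$ says that $A-\lambda I$ is singular. Whether it can
always be solved in an extension is Cohn's \emph{singular eigenvalue
problem} \cite[Chapter~8]{Cohn77}, \cite[Chapter~8]{Cohn95}. It is one
of the basic questions in his approach to algebraic closure for
division rings. This paper answers it negatively.

Earlier results point to a positive answer. Cohn proved that every
one-sided equation $\sum_ja_jx^j=0$ of positive degree has a root in an
extension, and this settles matrices of size two
\cite[Chapter~8]{Cohn95}. Wood \cite{Wood} proved by a topological
argument that every square matrix over the real quaternions $\HH$ has a
singular eigenvalue in $\HH$. Eilenberg and Niven \cite{EN} had shown
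that a polynomial equation over $\HH$, with coefficients in arbitrary
positions, has a root if it has only one monomial of highest degree.
More recently, Aryapoor \cite{Aryapoor} embedded every division ring in
one that satisfies the Nullstellensatz in central variables. Hoang,
Thieu and Toan \cite[Theorem~1.3]{HTT} extended this to commuting skew
variables. Paran \cite{Paran} showed that one-sided algebraic closure
does not imply the central Nullstellensatz, but by Aryapoor's theorem
the defect in his examples disappears in an extension. To our knowledge
the singular eigenvalue problem has remained open for every size
$n\ge3$.

Some equations are easily seen to have no root in any extension. An
example is $ix-xi=1$, where $i^2$ is a nonzero rational number. In that
example the part of highest degree vanishes at some nonzero values of
$x$. A pencil $A-\lambda I$ has no such degeneracy. Nor is it enough to
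exclude eigenvalues in finite scalar extensions, since a larger division
ring may have infinite dimension over its center. Our main task is to
find a matrix whose eigenvalues are forced to lie in such scalar
extensions.

\subsection{Notation and closure conditions}
Rings are associative and unital. A \emph{domain} is a nonzero ring
without zero divisors, not necessarily commutative. We write
$[a,b]=ab-ba$. Let $K$ be a division ring with center $k$. A
\emph{$k$-extension} of $K$ is a $k$-algebra that contains $K$ as a
$k$-subalgebra. When $k=\QQ$, every domain containing $K$ is a
$k$-extension. For a field $F\supseteq k$ we put $K_F=K\otimes_kF$.

\begin{definition}\label{def:singular}
\begin{enumerate}
\item Let $L$ be a division ring and $A\in M_n(L)$. An element
$\lambda\in L$ is a \emph{singular eigenvalue} (or left eigenvalue) of
$A$ if $A-\lambda I$ is not invertible. Equivalently, $Av=\lambda v$
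for some nonzero column $v\in L^n$.
\item The division ring $L$ is \emph{characteristically algebraically
closed} if every square matrix over $L$ has a singular eigenvalue
in $L$.
\item We say that $\Scond_n(K)$ holds if every $A\in M_n(K)$ has a
singular eigenvalue in some $k$-extension of $K$ that is a division
ring.
\end{enumerate}
\end{definition}

Now let $K$ be a quaternion division algebra over $k$, of any
characteristic, with reduced trace $\Trd$ and reduced norm $\Nrd$. A
\emph{test pair} in $K$ is a pair $(g,h)$ of noncommuting elements of
reduced trace zero. Such a pair generates $K$ as a $k$-algebra, and
\begin{equation}\label{eq:pair}
g^2=\alpha,\qquad h^2=\beta,\qquad gh+hg=\varepsilon
\end{equation}
with $\alpha,\beta\in k^\times$ and $\varepsilon=\Trd(gh)\in k$. For
$n\ge4$ we study the equation
\begin{equation}\label{eq:main}
x^n+x^2gx=h.
\end{equation}

\subsection{The main results}

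\begin{theorem}[Counterexample]\label{thm:example}
Let $K$ be the quaternion division algebra over $\QQ$ with generators
$i,j$ and relations $i^2=j^2=6$, $ij=-ji$. The matrix
\[
A=\begin{pmatrix}0&1&0&0\\0&-i&1&0\\0&0&0&1\\j&0&0&0\end{pmatrix}
\]
has no singular eigenvalue in any division ring containing $K$.
Moreover, the equation $x^4+x^2ix=j$ has no solution in any domain
containing $K$.
\end{theorem}

Cohn's problem is also posed in a form that asks for a nonzero singular
eigenvalue of every matrix that is not triangularizable over the center.
The matrix $A$ refutes this form as well, because the diagonal entries
of a triangular form would be singular eigenvalues. The second assertion
shows that the theorem of Eilenberg and Niven has no analogue for
general division rings, even when extensions are allowed.

\begin{corollary}\label{cor:ec}
There is a division ring that embeds in no characteristically
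algebraically closed division ring. No existentially closed division
ring of characteristic zero is characteristically algebraically closed.
\end{corollary}

Over a global field, the problem for quaternion algebras has a complete
answer.

\begin{theorem}[Singular eigenvalue criterion]\label{thm:main}
Let $k$ be a global field of any characteristic, let $K$ be a quaternion
division algebra with center $k$, and let $n\ge1$. The following are
equivalent.
\begin{enumerate}
\item\label{main:S} The condition $\Scond_n(K)$ holds.
\item\label{main:list} Either $n$ is odd, or $n=2$, or $K$ is ramified
at a real place of $k$.
\end{enumerate}
\end{theorem}

In particular, size four is the smallest possible in
Theorem~\ref{thm:example} for a quaternion algebra. The two directions
of the criterion rest on the next two theorems, which hold over an
arbitrary field.

\begin{theorem}[Descent]\label{thm:descent}
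Let $K$ be a quaternion division algebra over a field $k$, let $(g,h)$
be a test pair, and let $n\ge4$. Suppose that $x$ satisfies
\eqref{eq:main} in a $k$-extension of $K$ that is a domain. Then the
$k$-algebra generated by $K$ and $x$ is a division algebra of the form
$K_F$, where $F$ is a finite field extension of $k$.
\end{theorem}

\begin{theorem}[Sizes prime to the degree]\label{thm:coprime}
Let $K$ be a central division algebra over a field $k$ whose degree is a
power of a prime $\ell$. Suppose that $\ell\nmid n$. For every
$A\in M_n(K)$ there is a finite field extension $F/k$ of degree prime to
$\ell$ such that $A$ has a singular eigenvalue in the division algebra
$K_F$.
\end{theorem}

\subsection{Outline of the proof}
The method resembles that of Hoang, Thieu and Toan. They observe that
when two commuting operators twist the scalars by the same automorphism,
their quotient is a module endomorphism \cite[Lemma~2.7]{HTT}. They
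treat this quotient as a central variable, prove that it satisfies a
polynomial equation, and so reduce a question about arbitrary modules
to one about finite-dimensional modules. Our proof has three similar
stages.

In our setting the two operators are $[x,g]$ and $[x^2,g]$. Both
anticommute with $g$, so they twist $k(g)$ in the same way. Unlike the
variables in \cite{HTT}, they are not given to commute. The equation
\eqref{eq:main} is chosen so that their product is central, and this
makes them commute. Their quotient is then central, and it turns out to
be the reduced trace of $x$. A valuation argument, which parallels
the contraction theorem of \cite{HTT}, shows that the central
elements obtained in this way are algebraic over $k$. It remains to
exclude roots in the division algebras $K_F$ with $F/k$ finite, and this
is done at a ramified place.

The term $x^2gx$ was suggested by the theory of equations over groups.
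There, equations of length three whose coefficients have small finite
order are among the exceptional cases of Bogley and Pride \cite{BP}. No
result from that theory is used below. Theorem~\ref{thm:coprime} is
proved by counting the zeros of a section of a vector bundle, an
algebraic counterpart of Wood's topological argument.

Section~\ref{sec:prelim} turns \eqref{eq:main} into an eigenvalue
problem and lists the facts we quote. Section~\ref{sec:central}
constructs the central elements, and Section~\ref{sec:algebraic} proves
that they are algebraic. Section~\ref{sec:local} gives the local
obstruction, and Section~\ref{sec:count} contains the count.
Section~\ref{sec:proofs} assembles the proofs of the main results.
Section~\ref{sec:examples} treats local fields and gives further
examples.

\section{Eigenvalues and preliminary lemmas}\label{sec:prelim}

\subsection{The test matrices}
Let $E_{p,q}$ denote the matrix units. For a test pair $(g,h)$ and
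$n\ge4$, put
\[
A_n(g,h)=\sum_{p=1}^{n-1}E_{p,p+1}-gE_{n-2,2}+hE_{n,1}\in M_n(K).
\]
The matrix of Theorem~\ref{thm:example} is $A_4(i,j)$.

\begin{lemma}\label{lem:matrix}
Let $L$ be a division ring containing $K$. An element $\lambda\in L$ is
a singular eigenvalue of $A_n(g,h)$ if and only if
$\lambda^n+\lambda^2g\lambda=h$.
\end{lemma}
\begin{proof}
The first $n-1$ rows of the system $A_n(g,h)v=\lambda v$ are equivalent
to
\[
v_p=\lambda^{p-1}v_1\quad(p\le n-2),\qquad
v_{n-1}=(\lambda^{n-2}+g\lambda)v_1,\qquad
v_n=\lambda v_{n-1}.
\]
Thus $v\ne0$ exactly when $v_1\ne0$. The last row then reads
$hv_1=(\lambda^n+\lambda^2g\lambda)v_1$.
\end{proof}

\subsection{Matrices of size two}
The next lemma is due to Cohn. We deduce it from
\cite[Theorem~5.2]{Aryapoor}. That theorem gives, for every division
ring $K$, a division ring $L\supseteq K$ with the same center in which
every one-sided equation $\sum_ja_jy^j=0$ of positive degree has a root.

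\begin{lemma}\label{lem:two}
The condition $\Scond_2(K)$ holds for every division ring $K$.
\end{lemma}
\begin{proof}
Let $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. If
$b=0$, then $d$ is a singular eigenvalue. Otherwise choose $y\in L$ with
$by^2+(a-d)y-c=0$. Then $Av=\lambda v$ for $v=(1,y)^{\mathsf T}$ and
$\lambda=a+by$.
\end{proof}

\subsection{Quaternion algebras}
In a quaternion algebra every element $y$ satisfies
$y^2=\Trd(y)y-\Nrd(y)$. If $\Trd(g)=0$, then $\Nrd(g)=-g^2$ and
\begin{equation}\label{eq:quat}
yg+gy=\Trd(y)g+\Trd(gy),\qquad
\Nrd(y+g)=\Nrd(y)-g^2-\Trd(gy).
\end{equation}
We also use the following standard facts; see \cite{Reiner,Voight}.
\begin{enumerate}[label=\textup{(Q\arabic*)},leftmargin=3em]
\item\label{Q:embed} A quadratic field extension of $k$ embeds in a
quaternion division algebra $K$ over $k$ if and only if it splits $K$.
\item\label{Q:local} Let $K$ be a quaternion division algebra over a
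nonarchimedean local field $k$ with valuation $v$. Then
$y\mapsto\frac12v(\Nrd y)$ is a valuation on $K$. For a finite extension
$F/k$, the algebra $K_F$ is a division algebra if and only if $[F:k]$ is
odd.
\item\label{Q:global} A quaternion algebra over a global field is
ramified at finitely many places. It is a division algebra if and only
if it is ramified at some place (Albert--Brauer--Hasse--Noether).
\end{enumerate}

\section{Central quotients}\label{sec:central}

We first isolate the step that produces a central variable.

\begin{lemma}[Central quotient]\label{lem:quotient}
Let $B$ be a domain whose center $Z$ is a field. Suppose that $B$ is
generated as a $Z$-algebra by noncommuting elements $g$ and $x$, and
that
\[
g^2\in Z,\qquad [x^2,g]\,[x,g]\in Z.
\]
Then there are $\tau,\delta,s\in Z$ with
\begin{equation}\label{eq:quadratic}
x^2=\tau x-\delta,\qquad xg+gx=\tau g+s.
\end{equation}
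\end{lemma}
\begin{proof}
An element of $B$ lies in $Z$ as soon as it commutes with $g$ and $x$.
Put
\[
c_1=[x,g]\ne0,\qquad c_2=[x^2,g]=xc_1+c_1x.
\]
Since $g^2$ is central, $gc_1+c_1g=0$.

\smallskip\noindent
\emph{Step 1: The two commutators commute.}
The element $c_2c_1$ is central, so $c_1c_2c_1=c_2c_1c_1$. Cancelling
$c_1$ on the right gives $c_1c_2=c_2c_1$.

\smallskip\noindent
\emph{Step 2: Their quotient is central.}
We have
\[
0=c_1c_2-c_2c_1=c_1^2x-xc_1^2.
\]
Also $c_1^2$ commutes with $g$, because $c_1$ anticommutes with $g$.
Hence $c_1^2\in Z^\times$, and $c_1$ is invertible. Therefore
\[
\tau:=c_2c_1^{-1}=(c_2c_1)\,c_1^{-2}\in Z.
\]

\smallskip\noindent
\emph{Step 3: The quadratic relations.}
Put $\delta=\tau x-x^2$ and $s=xg+gx-\tau g$. The element $\delta$
commutes with $x$, and $[\delta,g]=\tau c_1-c_2=0$. The element $s$
commutes with $g$ because $g^2$ is central, and
$[x,s]=c_2-\tau c_1=0$. So both lie in $Z$.
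\end{proof}

\begin{remark}\label{rem:span}
Suppose that \eqref{eq:quadratic} holds and that $F$ is a subfield of
$Z$ containing $g^2,\tau,\delta,s$. The space $F+Fg+Fx+Fgx$ is stable
under left multiplication by $g$ and by $x$; for instance,
$x\cdot gx=sx+\delta g$. It is therefore the $F$-algebra generated by
$g$ and $x$.
\end{remark}

\begin{proposition}\label{prop:quaternion}
Under the hypotheses of Theorem~\ref{thm:descent}, let $B_0$ be the
$k$-algebra generated by $K$ and $x$. There is a field $Z\supseteq k$
such that $K_Z$ is a division algebra and $K\subseteq B_0\subseteq K_Z$.
\end{proposition}
\begin{proof}
By \eqref{eq:main}, the algebra $B_0$ is generated by $g$ and $x$. Let
$Z$ be the field of fractions of the center of $B_0$, and let $B$ be
obtained from $B_0$ by inverting the nonzero central elements. Then $B$
is a domain containing $B_0$. Its center is $Z$, and it is generated
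over $Z$ by $g$ and $x$. These two elements do not commute, since
otherwise $h$ would commute with $g$. The element $x$ is invertible,
because
\[
h=x\,(x^{n-1}+xgx)=(x^{n-1}+x^2g)\,x.
\]
Write $r=x^n$.

\smallskip\noindent
\emph{Step 1: Find a central Laurent polynomial in $x$.}
Consider the conjugate
\[
h'=x^{-2}hx^2=r+gx^3.
\]
Its square is $\beta$. Since $r$ commutes with $x$, expanding the square
gives
\begin{equation}\label{eq:square}
\beta=r^2+(rg+gr+gx^3g)\,x^3.
\end{equation}
Put
\begin{equation}\label{eq:w}
w=gh'+h'g=gr+rg+\alpha x^3+gx^3g.
\end{equation}
This element commutes with $g$, because $g^2$ is central. By
\eqref{eq:square},
\[
w=\alpha x^3+(\beta-r^2)x^{-3},
\]
so it also commutes with $x$. Thus $w\in Z$.

\smallskip\noindent
\emph{Step 2: Compare with the relation between $g$ and $h$.}
Substituting $h=r+x^2gx$ in \eqref{eq:pair} gives
\[
\varepsilon=gr+rg+gx^2gx+x^2gxg.
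\]
When we subtract \eqref{eq:w}, the terms containing $r$ cancel:
\[
\varepsilon-w=x^2gxg-\alpha x^3-gx^3g+gx^2gx
=(x^2g-gx^2)(xg-gx).
\]
Hence $[x^2,g]\,[x,g]\in Z$.

\smallskip\noindent
\emph{Step 3: Identify the algebra.}
Lemma~\ref{lem:quotient} and Remark~\ref{rem:span} give $\dim_ZB\le4$.
The multiplication map $K_Z\to B$ is injective, since $K_Z$ is simple.
As $\dim_ZK_Z=4$, we have $B=K_Z$. A finite-dimensional domain is a
division algebra.
\end{proof}

\section{Algebraicity of the central variables}\label{sec:algebraic}

The field $Z$ just obtained could still be transcendental over $k$.
This possibility must be excluded, because the function field of a
variety may fail to split $K$ even when the residue fields of all its
closed points split $K$.

\begin{proposition}\label{prop:algebraic}
Let $(g,h)$ be a test pair, let $n\ge4$, and let $Z\supseteq k$ be a
field. If $x\in K_Z$ satisfies \eqref{eq:main}, then
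\[
\tau=\Trd(x),\qquad \delta=\Nrd(x),\qquad s=\Trd(gx)
\]
are algebraic over $k$.
\end{proposition}
\begin{proof}
Since $h=x^2(x^{n-3}+g)x$, we have $\delta\ne0$. Let $a,b$ be the roots
of $T^2-\tau T+\delta$ in an algebraic closure of $Z$, and put
\[
\rho=a/b,\qquad U_m=1+\rho+\dots+\rho^{m-1},\qquad u_m=b^{m-1}U_m.
\]
For $m\ge1$ we have $\Trd(x^m)=a^m+b^m$ and $x^m\in u_mx+Z$. Hence
$\Trd(gx^m)=u_ms$.

\smallskip\noindent
\emph{Step 1: Derive three scalar equations.}
We compute $\Trd(h)$, $\Trd(gh)$ and $\Nrd(h)$ from \eqref{eq:main}. For
the second, note that
\[
gx^2gx=\tau(gx)^2-\alpha\delta x,\qquad
\Trd\bigl((gx)^2\bigr)=s^2+2\alpha\delta.
\]
For the third, use $h=x^2(x^{n-3}+g)x$ and \eqref{eq:quat}. The results
are
\begin{align}
a^n+b^n+u_3s&=0,\label{eq:a}\\
u_ns+\tau(s^2+\alpha\delta)&=\varepsilon,\label{eq:b}\\
\delta^n-\delta^3(\alpha+u_{n-3}s)+\beta&=0.\label{eq:c}
\end{align}

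\smallskip\noindent
\emph{Step 2: Treat the case $U_3=0$.}
Here $\rho^3=1$, and \eqref{eq:a} gives $\rho^n=-1$. Thus
$1=\rho^{3n}=-1$, and the characteristic is two. It follows that
$\rho\ne1$ and $3\mid n$. Hence $u_{n-3}=0$ and $\tau=b(1+\rho)\ne0$.
Equation \eqref{eq:c} now shows that $\delta=\rho b^2$ is algebraic over
$k$, and therefore so are $a$ and $b$. Since $\tau\ne0$, equation
\eqref{eq:b} shows that $s$ is algebraic.

\smallskip
From now on assume $U_3\ne0$. Equation \eqref{eq:a} gives
\[
s=b^{n-2}S,\qquad S=-\frac{1+\rho^n}{U_3}.
\]
With $\tau=bU_2$ and $\delta=\rho b^2$, the other two equations become
\begin{align}
b^{2n-3}S\,(U_n+U_2S)+\alpha\rho b^3U_2&=\varepsilon,\label{eq:b2}\\
\rho^3b^{2n}\bigl(\rho^{n-3}-U_{n-3}S\bigr)-\alpha\rho^3b^6+\beta&=0.
\label{eq:c2}
\end{align}

\smallskip\noindent
\emph{Step 3: Prove that $\rho$ is algebraic.}
Suppose it is not. Extend the $\rho$-adic valuation of $k(\rho)$ to a
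valuation $v$ of $k(\rho,b)$. Then $v$ is trivial on $k$, we have
$v(\rho)>0$, and $S$ and all $U_m$ have value zero. The element
\[
U_3(U_n+U_2S)=U_3U_n-(1+\rho)(1+\rho^n)
\]
is a polynomial in $\rho$ with constant term $0$ and linear coefficient
$1$. Therefore $v(U_n+U_2S)=v(\rho)$.

We claim that
\begin{equation}\label{eq:positive}
v(\rho^3b^{2n})>0\qquad\text{and}\qquad v(\rho^3b^6)>0.
\end{equation}
This is clear if $v(b)\ge0$, so let $v(b)<0$. The two terms on the left
of \eqref{eq:b2} have values $v(\rho)+(2n-3)v(b)$ and $v(\rho)+3v(b)$.
The first is strictly smaller, so it equals $v(\varepsilon)\ge0$. Thus
$v(\rho)\ge-(2n-3)v(b)$, and
\[
v(\rho^3b^6)\ge v(\rho^3b^{2n})\ge(9-4n)\,v(b)>0.
\]
This proves \eqref{eq:positive}. Now \eqref{eq:c2} gives $v(\beta)>0$,
which is impossible since $\beta\in k^\times$.

\smallskip\noindent
\emph{Step 4: Conclude.}
Equation \eqref{eq:c2} is a polynomial equation for $b$ over the finite
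extension $k(\rho)$ of $k$. It is nontrivial, because its constant term
is $\beta\ne0$. So $b$ is algebraic over $k$, and then so are
$a=\rho b$, $\tau$, $\delta$ and $s=b^{n-2}S$.
\end{proof}

\section{The finite-dimensional obstruction}\label{sec:local}

Valuations of local fields, and of global fields at finite places, are
normalized to have value group $\ZZ$.

\begin{lemma}\label{lem:local}
Let $K$ be a quaternion division algebra over a nonarchimedean local
field $k$. Let $(g,h)$ be a test pair with $v(\beta)=1$ and
$v(\alpha)\ge1$, and let $n\ge4$ be even. If $F/k$ is finite and $K_F$
is a division algebra, then \eqref{eq:main} has no solution in $K_F$.
\end{lemma}
\begin{proof}
By \ref{Q:local}, the degree $[F:k]$ is odd, and hence so is the
ramification index $e$. Extend $v$ to $F$, with value group
$\frac1e\ZZ$. Then $\omega=\frac12v\circ\Nrd$ is a valuation on $K_F$
with values in $\frac1{2e}\ZZ$, and
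\[
\omega(h)=\tfrac12\le\omega(g).
\]
Let $x$ be a solution. If $\omega(x)\le0$, then
$\omega(x^n)<\omega(x^2gx)$, and so $\omega(h)=n\,\omega(x)\le0$. This
is false, so $\omega(x)>0$. It follows that $\omega(x^2gx)>\omega(h)$,
and hence $\omega(x^n)=\omega(h)$. Thus $\omega(x)=\frac1{2n}$. This
lies in $\frac1{2e}\ZZ$ only if $n$ divides $e$, which is impossible
since $n$ is even and $e$ is odd.
\end{proof}

\begin{proposition}\label{prop:global}
Let $K$ be a quaternion division algebra over a global field $k$ that
is not ramified at any real place. Let $\Sigma$ be its set of ramified
places.
\begin{enumerate}
\item\label{global:exists} There is a test pair with $v(\beta)=1$ and
$v(\alpha)\ge1$ for all $v\in\Sigma$.
\item\label{global:none} For any such pair, any even $n\ge4$, and any
finite extension $F/k$ for which $K_F$ is a division algebra, the
equation \eqref{eq:main} has no solution in $K_F$.
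\end{enumerate}
\end{proposition}
\begin{proof}
The set $\Sigma$ is a finite nonempty set of finite places. By weak
approximation, choose $\beta\in k$ with $v(\beta)=1$ for all
$v\in\Sigma$. The quadratic extension $k(\sqrt\beta)$ has local degree
two at each $v\in\Sigma$. It splits $K$ by \ref{Q:local} and
\ref{Q:global}, so it embeds in $K$ by \ref{Q:embed}. This gives
$h\in K\setminus k$ with $h^2=\beta$, and $\Trd(h)=0$. The elements of
reduced trace zero form a space of dimension three, whereas the
centralizer of $h$ has dimension two. So some $g$ of reduced trace zero
does not commute with $h$. After multiplying $g$ by a suitable element
of $k^\times$, we have $v(g^2)\ge1$ for all $v\in\Sigma$. This proves
\ref{global:exists}.

For \ref{global:none}, use \ref{Q:global} to choose a place $v'$ of $F$
at which $K_F$ is ramified. The place $v$ of $k$ below $v'$ belongs to
$\Sigma$. A solution in $K_F$ would be a solution in the division
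algebra $K\otimes_kF_{v'}$. This contradicts Lemma~\ref{lem:local},
applied to $K\otimes_kk_v$ and the extension $F_{v'}/k_v$.
\end{proof}

\section{Counting singular eigenvalues}\label{sec:count}

In this section $K$ is a central division algebra over $k$ of degree
$d>1$, and $d$ is a power of a prime $\ell$. The field $k$ is infinite
by Wedderburn's theorem. Recall that $K_F$ is a division algebra
whenever $[F:k]$ is finite and prime to $\ell$.

We use the localized top Chern class \cite[Proposition~14.1]{Fulton} in
the following form. Let $\mathcal E$ be a vector bundle of rank $m$ on a
smooth projective $k$-variety of dimension $m$, and let $\sigma$ be a
section. Then the top Chern class of $\mathcal E$ is represented by a
zero-cycle supported on the zero scheme of $\sigma$. In this cycle, each
zero at which $\sigma$ is transverse to the zero section has
multiplicity one.

\begin{proposition}\label{prop:count}
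For every $A\in M_n(K)$ there is a projective $k$-scheme $V_A$ with the
following properties.
\begin{enumerate}
\item\label{count:points} If $K_F$ is a division algebra and $V_A$ has
an $F$-point, then $A$ has a singular eigenvalue in $K_F$.
\item\label{count:degree} The scheme $V_A$ carries a zero-cycle whose
degree is congruent to $n$ modulo $\ell$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: Construct the scheme.}
Let $X_m$ be the generalized Severi--Brauer variety of right
$K$-submodules of $K^m$ of $k$-dimension $d^2$. It is a twisted form of
the Grassmannian of $d$-planes in a space of dimension $md$. So it is
smooth and projective of dimension $(m-1)d^2$. On $X=X_n\times X_2$
there are tautological subbundles
\[
\mathcal U\subseteq K^n\otimes_k\cO_X,\qquad
\mathcal W\subseteq K^2\otimes_k\cO_X
\]
of right $K$-modules. Put
\[
\mathcal E=\mathcal Hom_{K\otimes\cO_X}\bigl(\mathcal U,\,
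(K^2\otimes_k\cO_X)/\mathcal W\bigr)^{\oplus n}.
\]
This is a vector bundle of rank $nd^2=\dim X$. The $n$ right $K$-linear
maps
\[
K^n\longrightarrow K^2,\qquad
v\longmapsto\bigl(v_p,(Av)_p\bigr)\qquad(1\le p\le n)
\]
define a section $\sigma_A$ of $\mathcal E$. Let $V_A$ be its zero
scheme. It carries a zero-cycle whose degree $N$ is the degree of the
top Chern class of $\mathcal E$. In particular, $N$ does not depend
on $A$.

\smallskip\noindent
\emph{Step 2: Describe the points over fields where $K$ stays a division
algebra.}
If $K_F$ is a division algebra, an $F$-point of $V_A$ is a pair of
one-dimensional right subspaces $vK_F\subseteq K_F^n$ and
$W\subseteq K_F^2$ such that $(v_p,(Av)_p)\in W$ for all $p$. Some $v_p$
is nonzero, so $W=(1,\lambda)K_F$ for a unique $\lambda\in K_F$. The
conditions then say that $Av=\lambda v$. This proves
\ref{count:points}.

\smallskip\noindent
\emph{Step 3: Compute $N$ modulo $\ell$.}
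Take $A=\diag(t_1,\dots,t_n)$ with distinct $t_p\in k$. If $K_F$ is a
division algebra, the equations $t_pv_p=\lambda v_p$ force
$\lambda=t_p$ whenever $v_p\ne0$. So exactly one coordinate of $v$ is
nonzero. Hence $V_A$ has exactly $n$ closed points of degree prime to
$\ell$. They are the rational points given by $v=e_q$ and $\lambda=t_q$,
for $1\le q\le n$.

The $q$th point lies in the affine chart $v_q=1$, $W=(1,\lambda)K$. The
coordinates of this chart are $\lambda$ and the $v_p$ with $p\ne q$,
each ranging over the $k$-space $K$. There $\sigma_A$ is the map with
components $(t_p-\lambda)v_p$. Its differential at the point has
components
\[
-\dot\lambda\qquad\text{and}\qquad(t_p-t_q)\dot v_p\quad(p\ne q),
\]
and so is invertible. Thus each of the $n$ rational points has
multiplicity one. Every other closed point of $V_A$ has degree divisible
by $\ell$. Therefore $N\equiv n\pmod\ell$, which proves
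\ref{count:degree}.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:descent}}]
Let $B_0$ be the algebra generated by $K$ and $x$. By
Proposition~\ref{prop:quaternion}, it lies in a division algebra $K_Z$.
By Proposition~\ref{prop:algebraic}, the subfield
$F'=k(\tau,\delta,s)$ of $Z$ is finite over $k$. The relations
\eqref{eq:quadratic} hold for these elements by \eqref{eq:quat}. By
Remark~\ref{rem:span}, the $F'$-algebra generated by $g$ and $x$ has
dimension at most four. It contains $h$, hence $K_{F'}$, and so it
equals $K_{F'}$. Thus $K\subseteq B_0\subseteq K_{F'}$. Since $K$ is
central simple over $k$, we have $B_0=K\otimes_kF$, where $F$ is the
centralizer of $K$ in $B_0$. This centralizer is a $k$-subalgebra of
$F'$, and hence a finite field extension of $k$. The algebra $B_0$ is a
finite-dimensional domain, so it is a division algebra.
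\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:coprime}}]
Assume first that $K\ne k$. By Proposition~\ref{prop:count}, the scheme
$V_A$ carries a zero-cycle of degree prime to $\ell$. So it has a closed
point whose residue field $F$ has degree prime to $\ell$. Then $K_F$ is
a division algebra, and $A$ has a singular eigenvalue in it. If $K=k$,
the characteristic polynomial of $A$ has degree $n$, so one of its
irreducible factors has degree prime to $\ell$. Adjoin a root of that
factor.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Assume \ref{main:list}. If $n$ is odd, apply Theorem~\ref{thm:coprime}
with $\ell=2$. If $n=2$, apply Lemma~\ref{lem:two}. If $K$ is ramified
at a real place $v$, then $K\otimes_kk_v\simeq\HH$ is a $k$-extension of
$K$. By Wood's theorem \cite{Wood}, every square matrix over $\HH$ has a
singular eigenvalue in $\HH$. So \ref{main:S} holds in each case.

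Conversely, let $n\ge4$ be even and suppose that $K$ is not ramified at
any real place. Choose $(g,h)$ as in Proposition~\ref{prop:global}.
Suppose that \eqref{eq:main} has a solution in a $k$-extension that is a
domain. By Theorem~\ref{thm:descent}, it has a solution in a division
algebra $K_F$ with $F/k$ finite. This contradicts
Proposition~\ref{prop:global}. By Lemma~\ref{lem:matrix}, the matrix
$A_n(g,h)$ therefore violates $\Scond_n(K)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:example}}]
The element $ij/6$ has square $-1$ and anticommutes with $j$. Hence $K$
is the quaternion algebra $(-1,6)_\QQ$. The Hilbert symbol $(-1,6)_v$ is
$-1$ exactly for $v=2$ and $v=3$. So $K$ is a division algebra, ramified
at these two primes and not at the real place. The test pair $(i,j)$ has
$\alpha=\beta=6$, which has value one at both primes. Every domain
containing $K$ is a $\QQ$-algebra. Theorem~\ref{thm:descent} and
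Proposition~\ref{prop:global}\ref{global:none} now show that
$x^4+x^2ix=j$ has no solution in such a domain. The assertion about
$A=A_4(i,j)$ follows from Lemma~\ref{lem:matrix}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:ec}}]
The algebra $K$ of Theorem~\ref{thm:example} proves the first assertion.
Let $L$ be an existentially closed division ring of characteristic zero.
Any two division rings of characteristic zero embed in a common one,
namely their field coproduct over $\QQ$ \cite[Section~5.3]{Cohn95}. So
the equations $i^2=j^2=6$, $ij=-ji$ have a solution in an extension of
$L$, and hence in $L$. Since $K$ is simple, this solution generates a
copy of $K$ in $L$. Theorem~\ref{thm:example} then gives a matrix over
$L$ with no singular eigenvalue.
\end{proof}

\section{Specializations and examples}\label{sec:examples}

\subsection{Local fields}
\begin{corollary}\label{cor:local}
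Let $K$ be the quaternion division algebra over a nonarchimedean local
field $k$. Then $\Scond_n(K)$ holds if and only if $n$ is odd or $n=2$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:coprime} and Lemma~\ref{lem:two} give the positive
cases. Let $n\ge4$ be even. By \ref{Q:embed} and \ref{Q:local}, a
uniformizer of $k$ has a square root $h$ in $K$. Choose $g$ as in the
proof of Proposition~\ref{prop:global}. Theorem~\ref{thm:descent} and
Lemmas~\ref{lem:local} and~\ref{lem:matrix} show that $A_n(g,h)$
violates $\Scond_n(K)$.
\end{proof}

Thus Wood's theorem has no $p$-adic analogue, even when arbitrary
division algebras over the $p$-adic field are admitted as extensions.

\subsection{Roots in matrix algebras}
\begin{example}\label{ex:split}
Let $K$ be as in Theorem~\ref{thm:example}, let $\delta$ be a root of
$T^4+6T^3-6$, and put $F=\QQ(\delta)$. In $K_F$ consider
\[
x=\frac{\delta}{6}\,i-\frac1{6\delta}\,ij.
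\]
Then
\[
x^2=\frac{\delta^2}{6}-\frac1{\delta^2}=-\delta,\qquad
ix=\delta-\frac j\delta,
\]
and so $x^4+x^2ix=\delta^2-\delta(\delta-j/\delta)=j$. The polynomial
$T^4+6T^3-6$ is Eisenstein at $2$ and at $3$. Hence $F$ splits $K$ and
$K_F\simeq M_2(F)$, in agreement with Theorem~\ref{thm:example}.

It follows that $x^4+x^2ix-j$ generates a proper two-sided ideal of the
free product $K*_\QQ\QQ[x]$, and that no completely prime ideal contains
this ideal. For commuting central or skew variables, one extension of
the coefficient ring supplies a zero for every proper left ideal
\cite[Corollary~1.4]{HTT}. For a single noncommuting variable, this
example shows that no extension need supply one.
\end{example}

\subsection{The scope of the results}
\begin{remark}\label{rem:scope}
Theorem~\ref{thm:example} places no condition on the extension. Over
other global fields, Theorem~\ref{thm:main} concerns extensions in which
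$k$ remains central, and the proof uses this assumption. It also uses
noncentral elements that are algebraic over the center, so we make no
claim about division rings that have no such elements. Finally, we do
not know whether $\Scond_3(K)$ holds for every division ring $K$.
Theorem~\ref{thm:coprime} proves it for central division algebras whose
degree is a power of a prime other than three.
\end{remark}

\end{document}
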